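\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newcommand{\cl}{\operatorname{cl}}

\title{A Note on Sticky Matroids and Disjoint Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin proved that if a matroid of rank at least three has two
  disjoint hyperplanes, then it has two extensions with no amalgam.  We
  give a short proof from the independence axioms and submodularity.
  It uses neither cyclic flats nor modular cuts, and it constructs only
  one extension: the other is a minor of the first.  The same argument
  applies to any non-modular pair of hyperplanes, and it yields Bonin's
  theorem on a line that misses a hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ and $N'$ be extensions of a matroid $M$ with
$E(N)\cap E(N')=E(M)$.  An \emph{amalgam} of $N$ and $N'$ is a common
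extension of the two to $E(N)\cup E(N')$, and $M$ is \emph{sticky} if
every such pair has one.  Poljak and Turz\'ik~\cite{pt} conjectured
that the sticky matroids are exactly the modular ones, and they settled
the case of rank $3$.  Bachem and Kern~\cite{bk} ruled out rank-$4$
matroids in which two planes meet in a single point.
Bonin~\cite{bonin} then ruled out, in every rank $r\geq 3$, the
matroids with two disjoint hyperplanes.  His theorem is the subject of
this note.

We know of three earlier proofs.  Each constructs two extensions: one
supplies the missing intersection of the hyperplanes, and the other,
patterned on the V\'amos matroid, leaves no room for it.  Bonin obtains
the first by applying Crapo's theorem on modular cuts~\cite{crapo}
repeatedly, and the second by verifying the axioms for lattices of
cyclic flats~\cite{cyclic,sims}.  The other two proofs establish a more
general result, not reproved here: a matroid with a non-principal
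modular cut is not sticky.  Hochst\"attler and Wilhelmi~\cite{hw} use
chains of single-element extensions, along which modular defects and
ranks must be tracked; for disjoint hyperplanes there are three chains
of length $r-2$.  Csirmaz~\cite{csirmaz} builds two polymatroids by a
convolution over ranked lattices and then expands them to matroids.
(Shin's preprint~\cite{shin}, which announces a proof of the conjecture
for finite matroids, relies on the reduction in~\cite{bk,bonin}.)

We keep the V\'amos pattern.  Our matroid $N$ is a restriction of
Bonin's second extension, and our closing rank count is essentially
his; as Csirmaz explains, it is a form of the argument for Ingleton's
inequality~\cite{ingleton}.  Most of the work in the earlier proofs,
however, goes into showing that the two extensions exist, and two
observations remove nearly all of it.  First, the extension that
supplies the intersection needs no construction, since contracting one
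element of $N$ produces it.  Second, once $N$ is described by its
independent sets, a single case of the augmentation axiom is all that
needs checking.  That check adapts the familiar one for paving
matroids (see~\cite[Section 2.1]{oxley} for these).

Ranks are finite throughout, but ground sets may be infinite.

\section{Background}

Our terminology is that of Oxley~\cite{oxley}; we write $\rho_N$ for
the rank function of $N$.  A nonempty family of sets of bounded finite
size is the family of independent sets of a matroid when it is closed
under taking subsets and allows \emph{augmentation}: if $I$ and $J$ are
members with $|I|<|J|$, then $I\cup x$ is a member for some $x\in J-I$.
We use submodularity in the form
\begin{equation}\label{eq:sub}
  \rho(Z)\leq \rho(X)+\rho(Y)-\rho(X\cup Y)
  \qquad\text{for } Z\subseteq X\cap Y.
\end{equation}
If $a$ is not a loop of $N$, then $\rho_{N/a}(X)=\rho_N(X\cup a)-1$.
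In particular, $(N/a)|E=N|E$ for any set $E$ that does not span $a$.

The V\'amos matroid shows the idea of the proof.  Its ground set
consists of four disjoint pairs $H_1,H_2,A_1,A_2$, and its bases are
the $4$-sets other than $H_1\cup H_2$ and the four sets $H_i\cup A_j$.
It is well known that no extension puts a point on both of the coplanar
lines $H_1$ and $H_2$.  Yet contracting one element of $A_1$ leaves the
restriction to $H_1\cup H_2$ unchanged and turns the other element of
$A_1$ into just such a point.

\section{Results}

We begin with the main theorem of~\cite{bonin}.

\begin{thm}[Bonin]\label{thm:main}
  If a matroid $M$ of rank $r\geq 3$ has disjoint hyperplanes $H_1$ and
  $H_2$, then $M$ is not sticky.
\end{thm}

\begin{proof}
  Let $E=E(M)$.  Take disjoint sets $A_1$ and $A_2$ of new elements
  with $|A_1|=r-1$ and $|A_2|=2$, and let $L$ be $M$ with these
  elements added as coloops.  Call the four flats $H_i\cup A_j$ of $L$
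  \emph{blocks}.  Two different blocks meet in some $H_i$, some $A_j$,
  or $\emptyset$, and so in a set of rank less than $r$.

  We claim that the independent sets of $L$ of size at most $r$, along
  with those of size $r+1$ that lie in no block, are the independent
  sets of a matroid $N$.  This family is closed under taking subsets.
  For members $I$ and $J$ with $|I|<|J|$, any augmentation in $L$ will
  do unless $|I|=r$ and $I$ lies in a block $F$.  In that case
  $|J|=r+1$, so there is an $x\in J-F$.  The set $I\cup x$ is
  independent in $L$ since $F$ is a flat, and it lies in no block since
  $F$ is the only block that contains $I$.  This proves the claim.

  By definition, $N|E=M$ and each block has rank at most $r$ in $N$.
  Also, $A_1\cup A_2$ is a basis of $N$, as is any basis of $M$
  together with any one new element.

  Fix $a\in A_1$.  Since $E$ does not span $a$, the minor
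  $N/a\backslash A_2$ is also an extension of $M$.  Let $N'$ be this
  minor with $A_1-a$ renamed as a set $P$ disjoint from $E(N)$.  Then
  $\rho_{N'}(P)=r-2$.  Moreover,
  $\rho_{N'}(H_i\cup P)=\rho_N(H_i\cup A_1)-1\leq r-1$, so each $H_i$
  spans $P$.

  Suppose that $N$ and $N'$ have an amalgam, with rank function $\rho$.
  For each $j$, the sets $H_1\cup A_j\cup P$ and $H_2\cup A_j\cup P$
  are spanned by blocks, so they have rank at most $r$.  Their union
  contains a basis of $M$ and an element of $A_j$, so it has rank at
  least $r+1$.  By~(\ref{eq:sub}),
  $$\rho(A_j\cup P)\leq 2r-(r+1)=r-1.$$
  Applying~(\ref{eq:sub}) to $A_1\cup P$ and $A_2\cup P$ now gives the
  contradiction
  \[
    r-2=\rho(P)\leq 2(r-1)-(r+1)=r-3.\qedhere
  \]
\end{proof}

The remaining results are further uses of the same construction.
Hyperplanes that intersect are usually handled with the theorem of
Bachem and Kern~\cite{bk} that stickiness passes to contractions.  Here
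it is enough to make $A_1$ smaller.  The next statement, whose last
assertion is known~\cite{bk,bonin,hw}, includes their result on two
planes that meet in a point.

\begin{thm}\label{thm:general}
  Let $H_1$ and $H_2$ be hyperplanes of a rank-$r$ matroid $M$ whose
  intersection $S$ has rank $s\leq r-3$.  There is an extension $N$ of
  $M$, with no new loops, such that $\cl_K(H_1)\cap\cl_K(H_2)$ has rank
  at most $r-3$ in every extension $K$ of $N$.  Furthermore, $M$ is not
  sticky.
\end{thm}

\begin{proof}
  Define $L$ and the blocks as before, but with $|A_1|=r-1-s$ and
  $|A_2|=2$.  Two different blocks now meet in some $H_i$, some
  $S\cup A_j$, or $S$.  These sets have rank less than $r$, so the same
  augmentation argument gives an extension $N$ of $M$, and no new
  element is a loop.  A basis of $S$ together with $A_1\cup A_2$ is a
  basis of $N$, as is a basis of $M$ together with any one new element.

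  Let $K$ extend $N$ and put $Z=\cl_K(H_1)\cap\cl_K(H_2)$.  As before,
  applying~(\ref{eq:sub}) to $H_1\cup A_j\cup Z$ and
  $H_2\cup A_j\cup Z$ gives $\rho_K(A_j\cup Z)\leq r-1$.  Since
  $S\subseteq Z$, the set $A_1\cup A_2\cup Z$ has rank at least $r+1$,
  so~(\ref{eq:sub}) gives $\rho_K(Z)\leq r-3$.

  Form $N'$ and $P$ from $N$ as before.  In $N'$, each $H_i$ spans
  $S\cup P$, which has rank $\rho_N(S\cup A_1)-1=r-2$.  Hence no
  extension of $N$ also extends $N'$.
\end{proof}

Lastly, we recover~\cite[Theorem 3.2]{bonin}, with which Bonin repaired
the proof of~\cite[Lemma 6]{bk}.  The device of adding $r-3$ elements
freely to the hyperplane is his.

\begin{thm}[Bonin]\label{thm:line}
  Let $\ell$ be a line and $H$ a hyperplane of a matroid $M$ of rank
  $r\geq 4$, with $\ell\cap H=\emptyset$.  There is a loopless
  extension $N$ of $M$ such that, in any extension of $N$, every
  element spanned by both $\ell$ and $H$ is a loop.  In particular, if
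  $\ell$ and $H$ span a common non-loop in some extension of $M$, then
  $M$ is not sticky.
\end{thm}

\begin{proof}
  Having disjoint flats, $M$ is loopless.  Add a set $C$ of $r-3$ new
  elements freely to $H$.  The resulting matroid $M'$ has
  $$\rho_{M'}(X\cup Y)=\min\{\rho_M(X)+|Y|,\ \rho_M(X\cup H)\}$$
  for $X\subseteq E(M)$ and $Y\subseteq C$.  Since $\ell\cup H$ spans
  $M$, this formula shows that $\ell\cup C$ and $H\cup C$ are
  hyperplanes of $M'$ and that their intersection, $C$, is independent.
  Let $N$ be the loopless extension of $M'$ that
  Theorem~\ref{thm:general} provides for this pair.  If $\ell$ and $H$
  both span an element $q$ in an extension $K$ of $N$, then
  $\rho_K(C\cup q)\leq r-3$ by that theorem.  Applying~(\ref{eq:sub})
  to $\ell\cup q$ and $C\cup q$ gives
  $\rho_K(q)\leq 2+(r-3)-(r-1)=0$.  Thus $q$ is a loop, and $N$ has no
  amalgam with an extension of $M$ in which $\ell$ and $H$ span a
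  common non-loop.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bk} A.~Bachem and W.~Kern, On sticky matroids,
  \emph{Discrete Math.} \textbf{69} (1988) 11--18.

\bibitem{bonin} J.~E.~Bonin, A note on the sticky matroid conjecture,
  \emph{Ann. Comb.} \textbf{15} (2011) 619--624; arXiv:0906.2553.

\bibitem{cyclic} J.~E.~Bonin and A.~de Mier, The lattice of cyclic
  flats of a matroid, \emph{Ann. Comb.} \textbf{12} (2008) 155--170.

\bibitem{crapo} H.~H.~Crapo, Single-element extensions of matroids,
  \emph{J. Res. Nat. Bur. Standards Sect. B} \textbf{69B} (1965)
  55--65.

\bibitem{csirmaz} L.~Csirmaz, Sticky matroids and convolution,
  arXiv:1909.02353.

\bibitem{hw} W.~Hochst\"attler and M.~Wilhelmi, Sticky matroids and
  Kantor's conjecture, \emph{Algebra Universalis} \textbf{80} (2019);
  arXiv:1704.08478.

\bibitem{ingleton} A.~W.~Ingleton, Representation of matroids, in:
  \emph{Combinatorial Mathematics and its Applications}, Academic
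  Press, London, 1971, 149--167.

\bibitem{oxley} J.~G.~Oxley, \emph{Matroid Theory}, second edition,
  Oxford University Press, Oxford, 2011.

\bibitem{pt} S.~Poljak and D.~Turz\'ik, A note on sticky matroids,
  \emph{Discrete Math.} \textbf{42} (1982) 119--123.

\bibitem{shin} J.~Shin, The sticky matroid conjecture,
  arXiv:2108.04757.

\bibitem{sims} J.~A.~Sims, \emph{Some Problems in Matroid Theory},
  doctoral thesis, University of Oxford, 1980.

\end{thebibliography}

\end{document}
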